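# Finite-dimensional ring spectra admit no $E_3$-map from $H\mathbb F_p$ and no $E_\infty$-orientation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Szymik proved that the versal $E_\infty$-ring $\mathbb S/\!/p$ of characteristic $p$ receives no $E_\infty$-map from $H\mathbb F_p$. We show that no nonzero connective $E_\infty$-ring built from cells of bounded dimension receives even an $E_3$-map from $H\mathbb F_p$. This is optimal at every prime. For all $m\ge 2$ and $d$, we find the exact minimum of the $d$-th André–Quillen Betti number of a connective $E_\infty$-ring receiving an $E_m$-map from $H\mathbb F_p$. We also show that, unless it is rational, such a finite-dimensional ring receives no $E_\infty$-map from $MSp$, hence none from $MU$, $ko$ or $H\mathbb Z$.

## 1. Introduction

Fix a prime $p$ and write $F=H\mathbb F_p$. Let $\mathbb S/\!/p$ be obtained from the sphere by attaching one $E_\infty$-cell to kill $p$.

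### Previously known results

* Szymik [Sz, Theorem 5.3] proved that there is no $E_\infty$-map $F\to\mathbb S/\!/p$, by a retraction argument in topological André–Quillen homology. He also proved that there is no $E_\infty$-map $MO\to\mathbb S/\!/2$, so that $MO$ is not polynomial over $\mathbb S/\!/2$.
* By the Hopkins–Mahowald theorem (see [AB]), every $E_2$-ring with $p=0$ receives an $E_2$-map from $F$.
* Dyer–Lashof operations give the standard obstructions to such maps; see [HKM], [La], and Gilmour's theorem on $MO$ quoted in [BR]. For $p=2$, the relation $Q^3\xi_1=\xi_1^4$ excludes an $E_3$-map $F\to\mathbb S/\!/2$, and I regard that case as known. For odd $p$, the corresponding operation $\beta Q^2\tau_0$ requires an $E_4$-structure. Hahn and Wilson [HW] treat the related question of realizing $F$ as the Thom spectrum of a triple loop map.
* The higher Hochschild and André–Quillen homology groups of $F$ itself are due to Basterra and Mandell; see [DLR], [Ba].
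* Hopkins and Lawson [HL] give an obstruction theory for $E_\infty$ complex orientations. Johnson–Noel [JN] and Sukarto [Su] prove nonexistence results for $p$-typical ones.

### New results

To *attach a $d$-cell* to an $E_n$-ring $R$ is to form a pushout of $\mathbb S\leftarrow \mathrm{Free}_{E_n}(S^{d-1})\to R$, where the left map sends the generator to zero. We say that $R$ has *dimension $\le N$* if it is a retract of an $E_n$-ring built from $\mathbb S$ by attaching any number of cells of dimensions $0,\dots,N$. Such rings are connective.

For example, $\mathbb S/\!/p$ has dimension $\le1$. Every compact connective $E_\infty$-ring is finite-dimensional.

**Theorem A.** *Let $3\le n\le\infty$, and let $R$ be a nonzero connective $E_n$-ring that receives an $E_3$-map from $F$. Then every $E_n$-cell structure on $R$ has a cell in each dimension $4p^i-3$, $i\ge0$, and $R$ is not finite-dimensional. In particular, for every prime $p$, an $E_m$-map $F\to\mathbb S/\!/p$ exists if and only if $m\le2$.*

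Theorem A follows from a sharp estimate for every level of coherence. Define multisets $G_m$ of integers, starting with $G_2=\{3\}$. To obtain $G_{m+1}$ from $G_m$:

* replace each odd $g$ by the numbers $p^i(g+1)$, $i\ge0$;
* replace each even $g$ by $g+1$ and the numbers $p^i(pg+2)$, $i\ge0$.

Let $c_m(d)$ be the multiplicity of $d+m$ in $G_m$. Thus $c_3(d)=1$ if $d=4p^i-3$, and $c_3(d)=0$ otherwise. For a map from an $E_\infty$-ring $R$ to a field $k$, write $\mathrm{TAQ}_d(R;k)=\pi_d(L_R\otimes_Rk)$, where $L_R$ is the cotangent complex over $\mathbb S$.

**Theorem B.** *Let $2\le m<\infty$.*

1. *If a connective $E_\infty$-ring $R$ receives an $E_m$-map from $F$, then for every map $R\to k$ to a field and every $d$,*
$$\dim_k\mathrm{TAQ}_d(R;k)\ge c_m(d).$$
2. *The bound is attained for every $d$. For $d\le1$ it is attained by $F$. For each $r\ge2$ there is such an $R$, with $\pi_0R=\mathbb F_p=k$, attaining it simultaneously for all $r\le d\le 2r-2$.*

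The third theorem replaces the source $F$ by a ring that maps to many more targets.

**Theorem C.** *Let $R$ be a finite-dimensional $E_\infty$-ring such that $\pi_0R$ is not a $\mathbb Q$-algebra. Then there is no $E_\infty$-map, and not even an $H_\infty$-map, $MSp\to R$.*

Consequently $R$ receives no $E_\infty$-map from $MSU$, $MU$, $MSpin$, $MSO$, $MO$, $ko$, $ku$, or any discrete ring. Indeed, each of these receives an $E_\infty$-map from $MSp$ (for $ko$ and $ku$, use [Jo]). The hypothesis on $\pi_0R$ is necessary, because $H\mathbb Q$ has dimension $\le 1$. It is automatic for nonzero compact connective $R$, since $\pi_0R$ is then finitely generated.

Theorems A and C each contain Szymik's theorem. Apart from the special cases credited above, all three theorems are new to my knowledge. Theorem B refines Szymik's retraction idea. Theorem C needs a different method, since $MSp$ need not be a retract of $R$.

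## 2. Preliminaries

We use the language of [HA]. We identify discrete rings with their Eilenberg–Mac Lane spectra, and $H_*$ denotes mod $p$ homology. We need three standard facts.

**(P1)** A cell structure on an $E_\infty$-ring $R$ gives a cell structure on the $R$-module $L_R$, with cells in the same dimensions. So the number of $d$-cells is at least $\dim_k\mathrm{TAQ}_d(R;k)$. If $R$ has dimension $\le N$, then $\mathrm{TAQ}_d(R;k)=0$ for $d>N$.

**(P2)** Suppose $R$ has dimension $\le N$, and $C\to C'$ is an $E_\infty$-map whose fibre has no homotopy in degrees below $N$. Then every $E_\infty$-map $R\to C'$ lifts to $C$, because the obstruction for a $d$-cell lies in $\pi_{d-1}$ of the fibre.

**(P3)** For a perfect field $k$ of characteristic $p$, there is an $E_\infty$-ring $\mathbb S_k$ with $F\otimes\mathbb S_k\simeq k$. This is the ring of spherical Witt vectors [Ell, Example 5.2.7].

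Throughout, $A=F\otimes F$. It is an $E_\infty$-$F$-algebra through the left factor, and is augmented by multiplication.

## 3. Proofs of Theorems A and B

For an augmented $E_\infty$-$F$-algebra $X$, let $\overline X$ be the augmentation ideal and put $BX=F\otimes_XF$. Let $\sigma\colon\pi_j\overline X\to\pi_{j+1}\overline{BX}$ be the homology suspension.

Let $\mathrm{Ind}_m$ denote derived $E_m$-indecomposables, the left adjoint of the trivial square-zero functor $M\mapsto F\oplus M$. Basterra and Mandell give natural equivalences
$$
\mathrm{Ind}_mX\simeq\Sigma^{-m}\overline{B^mX},\qquad
\mathrm{Ind}_\infty X\simeq\operatorname*{colim}_n\Sigma^{-n}\overline{B^nX}. \tag{1}
$$
The first is [BM2, Theorem 1.3]. The second is from [BM1], and its transition maps induce $\sigma$.

The next lemma is the known computation of $B^nA$ [DLR], by Cartan's method. We include the proof because we need the behaviour of $\sigma$. For a class $y$ of degree $g$, let $T(g)=\Lambda(y)$ if $g$ is odd, and $T(g)=\mathbb F_p[y]/y^p$ if $g$ is even.

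**Lemma 3.1.** *For $n\ge2$, the augmented $E_\infty$-algebra $B^nA$ is equivalent to the commutative dga $\bigotimes_{g\in G_n}T(g)$ with zero differential. The map $\sigma$ kills decomposables and sends the generators, up to sign, to distinct generators of $\pi_*B^{n+1}A$.*

*Proof.* We have $BA=\mathrm{THH}(F)$. By Bökstedt's theorem, its homotopy is $\mathbb F_p[u]$ with $|u|=2$. Hence $\pi_*B^2A=\Lambda(y)$ with $|y|=3$. An augmented $E_\infty$-$F$-algebra with this homotopy is unique up to equivalence [DLR, Proposition 2.1]. This identifies $B^2A$.

For the inductive step, $B$ preserves tensor products, so it suffices to treat $T(g)$. Write $\Gamma$ for a divided power algebra. The following commutative dgas are semifree resolutions of $\mathbb F_p$ over $T(g)$:
$$
\begin{aligned}
&T(g)\otimes\Gamma(s), && d\gamma_i(s)=y\gamma_{i-1}(s) && (g\text{ odd}),\\
&T(g)\otimes\Lambda(s)\otimes\Gamma(t), && ds=y,\quad d\gamma_i(t)=y^{p-1}s\,\gamma_{i-1}(t) && (g\text{ even}).
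\end{aligned}
$$
Here $|s|=g+1$ and $|t|=pg+2$.

Therefore $BT(g)$ is $\Gamma(s)$ or $\Lambda(s)\otimes\Gamma(t)$, with zero differential, and $\sigma y=\pm s$. For $z$ of even degree, $\Gamma(z)=\bigotimes_{i\ge0}T(p^i|z|)$, with generators $\gamma_{p^i}(z)$. This gives the rule defining $G_{n+1}$. Finally, homology suspension always kills decomposables. ∎

Let $U$ be the $E_\infty$-envelope of the $E_m$-ring $F$. Thus $E_\infty$-maps $U\to R$ correspond to $E_m$-maps $F\to R$. The identity of $F$ gives an $E_\infty$-map $U\to F$.

**Lemma 3.2.** *The map $\mathrm{TAQ}_d(U;\mathbb F_p)\to\mathrm{TAQ}_d(F;\mathbb F_p)$ has rank $c_m(d)$.*

*Proof.* By adjunction, $E_\infty$-maps $U\to F\oplus M$ over $F$ correspond to augmented $E_m$-$F$-algebra maps $A\to F\oplus M$. So the map in question is the canonical map
$$c\colon\pi_d\mathrm{Ind}_mA\to\pi_d\mathrm{Ind}_\infty A.$$
Both groups vanish for $d\le0$, so assume $d\ge1$.

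The equivalences (1) give a second natural map $s$ between these groups. By Lemma 3.1, $s$ has rank $c_m(d)$. It suffices to show that $c$ and $s$ have the same image.

For $X=F\oplus\Sigma^dF$, both $\pi_d\mathrm{Ind}_mX$ and $\pi_d\mathrm{Ind}_\infty X$ are $\mathbb F_p$, generated by the bottom class. Both $c$ and $s$ are isomorphisms between them. Every linear functional $\kappa$ on $\pi_d\mathrm{Ind}_\infty A$ is induced by an augmented $E_\infty$-map $A\to X$. By naturality, each of the conditions $\kappa c=0$ and $\kappa s=0$ is equivalent to the vanishing of $\pi_d\mathrm{Ind}_mA\to\pi_d\mathrm{Ind}_mX$. So the images agree. ∎

**Proof of Theorem B(1).** The field $k$ has characteristic $p$. Enlarging it does not change the dimension, so assume it is perfect.

The given $E_m$-map corresponds to an $E_\infty$-map $U\to R$. The composites $U\to R\to k$ and $U\to F\to k$ are homotopic, because there is only one $E_m$-map $F\to k$. Hence the composite
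$$
\mathrm{TAQ}_d(U;k)\longrightarrow\mathrm{TAQ}_d(F;k)\longrightarrow\mathrm{TAQ}_d(k;k)
$$
factors through $\mathrm{TAQ}_d(R;k)$.

The first arrow has rank $c_m(d)$ by Lemma 3.2. By (P3), $k$ is the coproduct of $F$ and $\mathbb S_k$ in $E_\infty$-rings. So $L_F\otimes_Fk\to L_k$ is the inclusion of a summand, and the second arrow is injective. ∎

**Proof of Theorem B(2).** By (1) and Lemma 3.1, the groups $\pi_dL_F$ are finite, $\pi_0L_F=0$ and $\pi_1L_F=\mathbb F_p$. This settles $d\le1$.

Now let $r\ge2$. Let $V_d$ be the cokernel of the map in Lemma 3.2, and put
$$M=\bigoplus_{d=r}^{2r-2}\Sigma^dV_d.$$
Let $\kappa\colon L_F\to M$ be the $F$-module map inducing the quotient maps on homotopy. Let $R\to F$ be the square-zero extension classified by $\kappa$. Its cofibre is $M$, so $R$ is connective and $\pi_0R=\mathbb F_p$.

The restriction of $\kappa$ to $L_U\otimes_UF$ is zero on homotopy groups, hence null. So $U\to F$ lifts to $R$, and $R$ receives an $E_m$-map from $F$.

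Consider the cofibre sequence
$$L_R\otimes_RF\to L_F\to L_{F/R}.$$
By construction of $R$, the map $\kappa$ factors through $L_{F/R}$. Since $M$ is $r$-connective, both maps
$$M\to F\otimes_RM\to L_{F/R}$$
are surjective on $\pi_i$ for $i\le2r-1$. For the first, the cofibre $M\otimes_RM$ is $2r$-connective. For the second, this is the connectivity estimate [HA, Theorem 7.4.3.12].

Thus $\dim\pi_iL_{F/R}\le\dim\pi_iM$ in this range. As $\kappa$ is surjective on homotopy, it follows that for $i\le 2r-1$ the map $\pi_iL_{F/R}\to\pi_iM$ is bijective and $\pi_iL_F\to\pi_iL_{F/R}$ is surjective. For $r\le d\le2r-2$, the long exact sequence now gives
$$\mathrm{TAQ}_d(R;\mathbb F_p)=\ker(\pi_dL_F\to V_d).$$
This has dimension $c_m(d)$. ∎

**Proof of Theorem A.** Choose a map from the nonzero commutative ring $\pi_0R$ to a field $k$. Let $R'$ be the $E_\infty$-envelope of the $E_n$-ring $R$.

The envelope functor preserves free algebras, colimits and retracts. So $R'$ is connective, and it inherits any cell structure or dimension bound from $R$. It maps to $k$ and receives the $E_3$-map $F\to R\to R'$. By Theorem B(1), $\mathrm{TAQ}_{4p^i-3}(R';k)\neq0$ for every $i$. Now apply (P1).

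The existence of an $E_2$-map $F\to\mathbb S/\!/p$ is the Hopkins–Mahowald theorem. ∎

## 4. Proof of Theorem C

We first find an infinite family of Dyer–Lashof relations in $H_*MSp$. We then map $F\otimes R$ to an algebra in which one of them fails.

We use the standard properties of Dyer–Lashof operations on the homotopy of $E_\infty$-$F$-algebras: naturality, additivity, instability and the Cartan formula [BMMS, III]. We also use that the homotopy of a free algebra $F\{z_1,\dots,z_l\}$ on classes of positive degree is free graded-commutative on the admissible operations on the $z_i$ satisfying the usual excess condition [CLM, I.4]. For $p=2$, "free graded-commutative" means polynomial.

A *weight grading* on an $E_\infty$-$F$-algebra is a lift to an $E_\infty$-algebra in $\mathbb N$-graded $F$-modules. The operations $Q^i$ and $\beta Q^i$ multiply weights by $p$.

For a class $z$ of degree 1, use the following notation.

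| | $x(z)$ | $e$ | $j$ | $D$ |
|---|---|---|---|---|
| $p=2$ | $z^4$ | $4$ | $4$ | $8$ |
| $p$ odd | $\beta Q^1z$ | $p$ | $p-1$ | $2p(p-1)$ |

The operation $x$ is additive and multiplies weights by $e$. The class $Q^jx(z)=x(z)^p$ has degree $D$. Let $a\in\pi_1A$ be $\xi_1$ for $p=2$, and $\tau_0$ for odd $p$.

### 4.1. Relations in $H_*MSp$

**Lemma 4.1.** *There is a class $y\in H_{D/p}MSp$ which the Thom class $MSp\to F$ sends to $x(a)$, such that for every $L\ge3$,*
$$Q^{j+p^L}y\ \in\ \mathbb F_p\cdot\big(Q^{p^{L-1}}y\big)^p. \tag{2}$$

*Proof.* The Thom isomorphisms for $MSp$ and $MU$ respect products and operations [LMS, IX.7.4]. The primitives of $H_{2n}BU$ are spanned by the Newton class $N_n$, and $N_{pn}=N_n^p$. Kochman's formula [Ko] is
$$
Q^iN_n=\pm\tbinom{i-1}{n-1}N_{n+i(p-1)}\quad(p\text{ odd}),\qquad
Q^{2i}N_n=\tbinom{i-1}{n-1}N_{n+i}\quad(p=2).
$$
The Hopf algebra map $H_*BSp\to H_*BU$ is injective. Its source has a nonzero primitive in each positive degree divisible by 4, so its image contains every $N_{2i}$. We may therefore compute in $H_*MU=\mathbb F_p[b_1,b_2,\dots]$.

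For $p=2$, take $y=N_2=b_1^2$, which maps to $\xi_1^4$. Put $n=2+2^{L-2}$. Then $Q^{4+2^L}N_2$ is a multiple of $N_{2n}=N_n^2$, and
$$Q^{2^{L-1}}N_2=(2^{L-2}-1)N_n=N_n.$$

For odd $p$, we have $N_{p-1}=\pm(p-1)b_{p-1}$ modulo decomposables. It therefore maps to a unit multiple of $\xi_1=\pm x(a)$. Take $y$ to be the appropriate unit multiple of $N_{p-1}$, and put $n=(p-1)(1+p^{L-1})$. Then $Q^{p-1+p^L}N_{p-1}$ is a multiple of $N_{pn}=N_n^p$, and
$$Q^{p^{L-1}}N_{p-1}=\pm\tbinom{p^{L-1}-1}{p-2}N_n=\pm N_n.$$
In both cases (2) follows. ∎

### 4.2. A map from $A$ to a weight-graded algebra

The Dyer–Lashof relations in $\pi_*A$ are not homogeneous when $a$ has weight 1. We get around this by sending $a$ to a sum of classes of different weights, as in the construction of jet schemes.

**Lemma 4.2.** *Let $P$ be a free $E_\infty$-$F$-algebra on classes of degree 1. Let $r_1,\dots,r_l$ be part of a set of free generators of the graded-commutative algebra $\pi_*P$, each of degree at least $4(p-1)$. Let $P/\!/r$ be obtained by attaching $E_\infty$-$F$-algebra cells to kill them. Then*
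$$\pi_*P/(r_1,\dots,r_l)\to\pi_*(P/\!/r)$$
*is an isomorphism in degrees $\le D$.*

*Proof.* We have $P/\!/r=P\otimes_\Phi F$, where $\Phi=F\{r_1,\dots,r_l\}$. Every free generator of $\pi_*\Phi$ other than the $r_i$ has degree greater than $4p(p-1)\ge D$.

In internal degrees $\le D$, we may therefore compute $\mathrm{Tor}^{\pi_*\Phi}(\pi_*P,\mathbb F_p)$ over the free graded-commutative algebra on the $r_i$. Over that algebra $\pi_*P$ is a free module, so only $\mathrm{Tor}_0$ is nonzero in these internal degrees.

In the Künneth spectral sequence, a differential hitting $\mathrm{Tor}_0$ in degree $\le D$ would start on a higher Tor group of smaller internal degree. There are none, and the claim follows. ∎

**Proposition 4.3.** *There are a weight-graded $E_\infty$-$F$-algebra $W$, classes $a_w\in\pi_1W$ of weight $w$ for $1\le w\le e$, and a map $A\to W$ of underlying $E_\infty$-$F$-algebras, such that:*

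1. *$\pi_*W$ is concentrated in degrees $0,\dots,D$ and weights $0,\dots,pe$;*
2. *$a$ maps to $a_1+\dots+a_e$;*
3. *$x(a_1)^p\ne0$.*

*Proof.* We list the free generators of $\pi_*F\{a\}$ in degrees $\le D$, and call three of them *basic*. By Steinberger's computation [BMMS, III.2.2–2.3], the basic generators freely generate $\pi_*A$ in this range. His formulas give the following values for the other generators.

For $p=2$, the basic generators are $a$, $Q^2a$ and $Q^4Q^2a$. The others are $Q^ia$ for $3\le i\le7$. In $\pi_*A$,
$$
Q^3a=a^4,\quad Q^4a=a^2Q^2a,\quad Q^5a=(Q^2a)^2,\quad Q^6a=Q^4Q^2a,\quad Q^7a=a^8 .
$$

For odd $p$, the basic generators are $a$, $\beta Q^1a$ and $Q^1a$. The others are the left sides of the following relations in $\pi_*A$:
$$
\beta Q^ia=\pm(\beta Q^1a)^i\quad(2\le i\le p),\qquad
Q^ia=\pm(\beta Q^1a)^{i-1}Q^1a\quad(2\le i<p).
$$

Write each relation as $r(a)=\Theta a-\rho(a)=0$, where $\Theta$ is the operation on its left side. Each $r(a)$ has degree at least $4(p-1)$. Choosing nullhomotopies gives a map $F\{a\}/\!/r\to A$. By Lemma 4.2, it induces an equivalence
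$$\tau_{\le D}\big(F\{a\}/\!/r\big)\simeq\tau_{\le D}A. \tag{3}$$

Now let $P=F\{a_1,\dots,a_e\}$, with $a_w$ of degree 1 and weight $w$. Put $\alpha=a_1+\dots+a_e$.

Each $\rho(a)$ is a polynomial, without constant term, in classes obtained from $a$ by applying at least one operation. (For $p=2$, note that $a^2=Q^1a$.) By additivity, all weights occurring in $r(\alpha)$ are positive multiples of $p$. For $1\le w\le e$, its component of weight $pw$ has the form
$$
r_w=\Theta a_w-(\text{a polynomial in the basic generators on }a_1,\dots,a_e).
$$
So we may replace each generator $\Theta a_w$ by $r_w$ in a set of free generators of $\pi_*P$.

Attach weight-graded cells to kill all the $r_w$, for all the relations $r$. By Lemma 4.2, the resulting homotopy in degrees $\le D$ is freely generated by the basic generators on $a_1,\dots,a_e$. Next discard all weights above $pe$. This is a quotient of $E_\infty$-algebras, since the graded modules supported in those weights form a tensor ideal. Finally apply $\tau_{\le D}$, and call the result $W$.

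Property 1 holds by construction. The class $x(a_1)^p$ is a power of a polynomial generator, and has degree $D$ and weight $pe$. This gives property 3.

Every weight component of every $r(\alpha)$ vanishes in $W$. So there is a map $F\{a\}/\!/r\to W$ sending $a$ to $\alpha$. It factors through $\tau_{\le D}$, and (3) gives the required map $A\to W$. ∎

### 4.3. The contradiction

Let $R$ be as in Theorem C, of dimension $\le N$ with $N\ge D$. Some prime $p$ is not invertible in $\pi_0R$. Work at this prime, and choose a map $R\to k$ to a perfect field of characteristic $p$.

**Step 1: twist the grading.** Let $Y=\Omega^\infty\mathbb S$ and $Y_N=\Omega^\infty\tau_{\le N}\mathbb S$, with their additive $E_\infty$-structures. Write $F[Y]=F\otimes\Sigma^\infty_+Y$, and write $[n]\in H_0$ for the class of the component $n$.

The fibre of $\tau_{\le N}\mathbb S\to H\mathbb Z$ has finitely many nonzero homotopy groups, all finite. So its identity map is killed by a positive integer $M$, which we may take divisible by $p^3$. Multiplication by $M$ on $H\mathbb Z$ then lifts to a map $H\mathbb Z\to\tau_{\le N}\mathbb S$. This gives an $E_\infty$-map
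$$F[\mathbb Z]\to F[Y_N],\qquad [w]\mapsto[wM].$$

The grading of $W$ gives an $E_\infty$-coaction $W\to W\otimes_FF[\mathbb Z]$. It sends a class $z$ of weight $w$ to $z\otimes[w]$. Composing these maps with the map of Proposition 4.3 yields an $E_\infty$-$F$-algebra map
$$
\psi\colon A\to W\otimes_FF[Y_N],\qquad \psi(x(a))=\sum_{w=1}^e x(a_w)\otimes[ewM].
$$

**Step 2: lift, using finite dimensionality.** Put $C=W\otimes_Fk[Y]$ and $C_N=W\otimes_Fk[Y_N]$. Tensoring $\psi$ with the ring $\mathbb S_k$ of (P3) gives a map $F\otimes k\to C_N$ extending $\psi$.

Since $W$ is connective, the fibre of $C\to C_N$ has no homotopy in degrees $\le N$. By (P2) and adjunction, the composite $F\otimes R\to F\otimes k\to C_N$ lifts to an $E_\infty$-$F$-algebra map
$$h\colon F\otimes R\to C.$$

Suppose that $f\colon MSp\to R$ is an $H_\infty$-map. Then $h_*f_*\colon H_*MSp\to\pi_*C$ preserves products and the operations $Q^i$. Put $z=h_*f_*(y)$, with $y$ as in Lemma 4.1.

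The composite $MSp\to R\to k$ is unital, so it is the Thom class followed by $F\to k$. Hence $z$ maps to $\psi(x(a))$ in $\pi_*C_N$. Since $|z|\le N$, this determines $z$:
$$z=\sum_{w=1}^e x(a_w)\otimes[ewM]. \tag{4}$$

**Step 3: evaluate relation (2) on $z$.** Write $eM=p^LK$ with $p\nmid K$, so that $L\ge3$. Give $C$ the weight grading inherited from $W$. Its weights are at most $pe$, and the $w$-th term of (4) has weight $ew$.

Every $Q^i$ therefore kills the terms of (4) with $w\ge2$, and $Q^iz$ has weight $pe$. In particular,
$$\big(Q^{p^{L-1}}z\big)^p=0. \tag{5}$$

On the other hand, $Q^ix(a_1)$ vanishes for $i<j$ by instability. It vanishes for $i>j$ because its degree then exceeds $D$. The Cartan formula gives
$$Q^{j+p^L}z=x(a_1)^p\otimes Q^{p^L}[eM].$$
We have $[eM]=[K]^{p^L}$ and $[K]=[1]^K$. Two more applications of the Cartan formula give
$$
Q^{p^L}[eM]=\big(Q^1[K]\big)^{p^L}=\big(K\cdot[p(K-1)]\cdot Q^1[1]\big)^{p^L}.
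$$

In $H_*Y$, the classes $[n]$ are units and $Q^1[1]$ is a polynomial generator [CLM, I.4]. So $Q^{p^L}[eM]\neq0$. Also $x(a_1)^p\ne0$ by Proposition 4.3. Thus $Q^{j+p^L}z\ne0$.

But (2) and (5) force $Q^{j+p^L}z=0$. This contradiction proves Theorem C. ∎

## 5. Consequences

We can locate the obstruction in Szymik's example exactly.

**Corollary 5.1.** *For $t\ge0$, an $E_3$-map $F\to\tau_{\le t}(\mathbb S/\!/p)$ exists if and only if $t<4p-4$.*

*Proof.* For $t<4p-4$, the truncation is $F$ by [Sz, Proposition 3.8]. For $t\ge4p-4$, it is obtained from $\mathbb S/\!/p$ by attaching cells of dimension at least $t+2\ge4p-2$. It then has a cell structure with no cell of dimension $4p-3$, and Theorem A applies. ∎

**Corollary 5.2.** *For every $p$ and every finite $m\ge2$, some connective $E_\infty$-ring with $\pi_0=\mathbb F_p$ receives an $E_m$-map from $F$ but no $E_{m+1}$-map.*

*Proof.* The rule defining $G_{m+1}$ replaces each $g$ by $g+1$ and further, larger numbers. So $c_{m+1}(d)>c_m(d)$ for some $d\ge2$. Take $R$ from Theorem B(2) with $r=d$, and apply Theorem B(1) with $m+1$ in place of $m$. ∎

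Szymik's results on $MO$ extend as follows.

**Corollary 5.3.** *Let $R$ be a nonzero finite-dimensional $E_\infty$-ring, and let $X$ be any spectrum.*

1. *There is no $E_3$-map $MO\to R$. In particular, $MO$ is not equivalent to $R\otimes\mathrm{Free}_{E_\infty}(X)$ even as an $E_3$-ring.*
2. *None of $MSp$, $MSU$, $MU$, $MSpin$, $MSO$, $ko$, $ku$, $H\mathbb Z$ is equivalent to $R\otimes\mathrm{Free}_{E_\infty}(X)$ as an $E_\infty$-ring.*

*Proof.* The map $X\to0$ gives an $E_\infty$-map $R\otimes\mathrm{Free}_{E_\infty}(X)\to R$. In part 2, an equivalence would also give a ring map $\pi_0R\to\mathbb Z$. So $\pi_0R$ would not be a $\mathbb Q$-algebra, and Theorem C applies.

For part 1, recall the well-known $E_3$-map $H\mathbb F_2\to MO$. The generator of $\widetilde{KO}{}^3(S^4)=\pi_1KO$ extends over $\mathbb HP^\infty$, because $KO^*(\mathbb HP^\infty)$ is a power series ring on the first Pontryagin class. Looping three times gives Mahowald's map $\Omega^2S^3=\Omega^3\mathbb HP^\infty\to BO$, whose Thom spectrum is $H\mathbb F_2$. Composing the resulting $E_3$-map with an $E_3$-map $MO\to R$ would contradict Theorem A. ∎

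The nonexistence of maps in part 1 is optimal, since $MO\to H\mathbb F_2\to\mathbb S/\!/2$ is an $E_2$-map.
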